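# A SHORT PROOF OF THE CHAMBAZ–ROUSSEAU BOUNDS FOR BAYESIAN ORDER IDENTIFICATION

Claude

*Autonomous unpublished manuscript*

The error bounds of Chambaz and Rousseau for Bayesian order estimators are derived from one elementary moment inequality, without tests, Laplace expansions or locally conic coordinates. For mixtures, the underestimation and overestimation errors are $O(e^{-an})$ and $O((\log n)^b/\sqrt n)$, with a smaller power $b$ than in the original theorem.

## 1. Introduction

When nested models compete to explain a sample, one wants to find the smallest that contains the true distribution. The number of components of a mixture is the standard difficult case, because a model with too many components represents the truth in infinitely many ways.

Chambaz and Rousseau [2] bounded the probabilities that two Bayesian procedures select the wrong model. This paper gives a short, self-contained proof of their mixture theorem and of their three general theorems.

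### 1.1. Description of the problem

Let $(\Theta_k)_{k\ge1}$ be nested compact parameter sets indexing densities $f_\theta$ with respect to a measure $\mu$. As in [2], $\theta\mapsto\log f_\theta(z)$ is real-valued and continuous on each $\Theta_k$. The observations $Z_1,\dots,Z_n$ are i.i.d. with law $P^\star$ and density $f^\star=f_{\theta^\star}$. The order $k^\star$ is the index of the first model containing $P^\star$.

The prior gives probability $\pi(k)$ to the order $k$, with $\pi(k)>0$ for $k\le k^\star$, and then draws $\theta$ from a law $\pi_k$ on $\Theta_k$. The posterior probability of $k$ is proportional to

$$\mathbb B_n(k)=\pi(k)\int_{\Theta_k}R_n\,d\pi_k,\qquad R_n(\theta)=\prod_{i=1}^n\frac{f_\theta}{f^\star}(Z_i).$$

The global and local estimators are

$$\widehat k_n^{\rm G}=\arg\max_k\mathbb B_n(k),\qquad \widehat k_n^{\rm L}=\inf\{k:\mathbb B_n(k)\ge\mathbb B_n(k+1)\}.$$

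### 1.2. Results in perspective

Theorems 1–4 correspond to the theorems with the same numbers in [2]. The first three are proved under weaker assumptions. The fourth concerns mixtures and has a sharper conclusion. Its printed hypotheses need some interpretation, which Section 2.3 spells out.

The proof is simpler in three places.

- The construction of tests, with the control of their two errors, is replaced by the inequality $\min(1,x)\le x^s$ (Lemma 1).
- The Laplace expansion is replaced by Jensen's inequality. A mixture likelihood becomes locally convex once multiplied by the exponential of a quadratic (Proposition 1).
- The locally conic analysis of the overfitted model is replaced by merging two atoms at their barycenter (Proposition 2).

The mixture theorem then needs no sieve and no slicing into shells.

We keep the plan of [2], which compares both marginal likelihoods with a deterministic threshold and uses Markov's inequality near $P^\star$. Summing square roots over a cover is Walker's idea [11, 12], and other powers appear in [15]. Upper envelopes go back to Wald [10] and, in Bayesian work, to [1]. The truncation in Lemma 4 follows Wong and Shen [14]. Merging components by matching moments is familiar from [8] and from likelihood ratio testing [4, 6]. Turning linear independence into a lower bound on distances is Chen's method [3]. We also reprove a lemma of Leroux [7].

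Later work treats the posterior within one overfitted mixture [9] and minimax order estimation for separated Gaussian mixtures [5]. We know of no other proof of the bounds in [2].

### 1.3. Organization of the paper

Section 2 contains the statements. Sections 3, 4 and 5 prove the underestimation, overestimation and mixture bounds; Section 5 does not use Section 4. The appendices are complements. They treat atoms on the boundary, Gaussian location-scale mixtures and the meaning of the identifiability assumption.

## 2. Efficiency bounds

We write $\lambda f=\int f\,d\lambda$ and $\|f\|=\mu|f|$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change between occurrences. Set

$$H(\theta)=P^\star\log(f^\star/f_\theta),\qquad H_k^\star=\inf_{\Theta_k}H,\qquad S_k(\delta)=\{\theta\in\Theta_k:H(\theta)\le H_k^\star+\delta/2\}.$$

For $\theta\in\Theta_k$, let $u_{\theta,\eta}=\sup\{f_{\theta'}:\theta'\in\Theta_k,\ |\theta'-\theta|<\eta\}$.

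**A1.** For each $k$, there are $\alpha,\delta>0$ such that $\sup_{\theta\in S_k(\delta)}P^\star(f^\star/f_\theta)^\alpha<\infty$.

**A2.** On each $\Theta_k$, the function $H$ is finite and continuous, and every $\theta$ satisfies $\mu u_{\theta,\eta}<\infty$ for some $\eta>0$.

Both follow from the assumptions of the same names in [2]. For **A1**, use $e^{\alpha y}\le e^\alpha+y^2e^{\alpha y}$. For **A2**, use $u\le ef^\star+u\log^2(u/f^\star)$, and apply dominated convergence between the upper and lower envelopes assumed there. By compactness, $H_k^\star>0$ exactly when $k<k^\star$.

### 2.1. Underestimation

**THEOREM 1.** *Suppose that **A1** and **A2** hold and that $\pi_k\{S_k(\delta)\}>0$ for all $k\le k^\star$ and $\delta>0$. Then*

$$P^{\star n}\{\widehat k_n^{\rm G}<k^\star\}\le Ce^{-cn}.$$

*The same bound holds for $\widehat k_n^{\rm L}$ if $H_k^\star>H_{k+1}^\star$ for all $k<k^\star$.*

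### 2.2. Overestimation

A pair $0\le l\le u$ is called a $\delta$-bracket if $\mu(u-l)\le\delta$ and $P^\star\log(u/l)\le\delta$. The brackets of [2] have these properties, by the Cauchy–Schwarz inequality. Let $\mathcal E(T,\delta)$ be the logarithm of the least number of $\delta$-brackets covering $\{f_\theta:\theta\in T\}$.

Fix $\beta_1,D_2>0$ and $\beta_2\ge0$. For each order $k>k^\star$ under consideration, fix $D_1(k)>D_2$. Put

$$w_n=\beta_1(\log n)^{\beta_2}n^{D_2/2},\qquad r_n(k)=\frac{(\log n)^{3D_1(k)/2+\beta_2}}{n^{[D_1(k)-D_2]/2}}.$$

**O1**$(k)$. For all small $\delta>0$, $\pi_k\{H\le\delta\}\le C\delta^{D_1(k)/2}$.

**O2**$(k)$. There are sets $\mathcal F_n\subset\Theta_k$ with $\pi_k(\mathcal F_n^c)\le Cn^{-D_1(k)/2}$, and constants $b,K,\delta_0>0$, with the following property. If $\delta_n=bn^{-1}\log^3n$, then for large $n$ and every $x=j\delta_n<\delta_0$ $(j=1,2,\dots)$,

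$$\mathcal E\big(\mathcal F_n\cap\{x<H\le x+\delta_n\},\,x/4\big)\le Knx/\log^2x.\tag{1}$$

**O3.** $P^{\star n}\{\mathbb B_n(k^\star)<1/w_n\}\le Cr_n(k^\star+1)$.

Inequality (1) is the entropy condition (6) of [2]. There, $b$ must be large and $K$ small. Here both are arbitrary.

**THEOREM 2.** *Suppose that the prior charges only orders $k\le k_{\max}$. Assume **A1**, **A2** and **O3**, and assume **O1**$(k)$ and **O2**$(k)$ for $k^\star<k\le k_{\max}$. Then, for $n\ge2$,*

$$P^{\star n}\{\widehat k_n^{\rm G}>k^\star\}\le C\max_{k^\star<k\le k_{\max}}r_n(k).$$

**THEOREM 3.** *Assume **A1**, **A2**, **O1**$(k^\star+1)$, **O2**$(k^\star+1)$ and **O3**. Then, for $n\ge2$,*

$$P^{\star n}\{\widehat k_n^{\rm L}>k^\star\}\le Cr_n(k^\star+1).$$

### 2.3. Mixture models

Let $\Gamma\subset\mathbb R^d$ be compact, and let $g_\gamma$, $\gamma\in\Gamma$, be positive densities with laws $P_\gamma$. A point $\theta=(p_1,\dots,p_{k-1},\gamma_1,\dots,\gamma_k)$ of $\Theta_k$ defines $f_\theta=\sum_{j\le k}p_jg_{\gamma_j}$, where the weights are nonnegative and $p_k=1-\sum_{j<k}p_j$.

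The true weights $p_j^\star$ are positive and the true atoms $\gamma_j^\star$ are distinct. We take these atoms in the interior of $\Gamma$, as the Laplace expansion in [2] requires. Appendix A removes this restriction when $\Gamma$ is a convex body. Let

$$E=\operatorname{span}\{g_{\gamma_j^\star},\ (\nabla g_{\gamma_j^\star})_l:\ j\le k^\star,\ l\le d\}\subset L^1(\mu).$$

**M1.** The priors $\pi_k$ have bounded densities, and $\pi_k\{S_k(\delta)\}>0$ for $k\le k^\star$, $\delta>0$. The density of $\pi_{k^\star}$ is bounded away from zero near $\theta^\star$. If $d=1$, the density of $\pi_{k^\star+1}$ is at most $C\min_{i\ne j}|\gamma_i-\gamma_j|$.

**M2.** For all small $\eta$ and all $\gamma$, $\mu\sup_{|\gamma'-\gamma|\le\eta}|g_{\gamma'}-g_\gamma|\le C\eta$.

**M3.** For all $\gamma_1,\gamma_2$, there is $\alpha>0$ with $\sup_\gamma P_{\gamma_1}(g_{\gamma_2}/g_\gamma)^\alpha<\infty$.

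**M4.** The map $\gamma\mapsto g_\gamma(z)$ is $\mathcal C^2$ for almost every $z$, and $\mu\sup_\gamma(|\nabla g_\gamma|+|D^2g_\gamma|)<\infty$. For some $\eta>0$ and all $j$,
$$P^\star\sup_{|\gamma-\gamma_j^\star|\le\eta}|D^2\log g_\gamma|^2<\infty.$$

**M5.** (a) For distinct $\gamma_1,\dots,\gamma_m$, the functions $g_{\gamma_j},(\nabla g_{\gamma_j})_l$ $(j\le m,\ l\le d)$ are linearly independent.
(b) For every $j$ and every nonzero $\omega\in\mathbb R^d$, $\omega^TD^2g_{\gamma_j^\star}\omega\notin E$.

**THEOREM 4.** *Assume **M1**–**M5**. Let $\nu=1$ if $d\le2$ and $\nu=0$ otherwise. Then, for $n\ge2$,*

$$P^{\star n}\{\widehat k_n^{\rm L}<k^\star\}\le Ce^{-cn},\tag{2}$$

$$P^{\star n}\{\widehat k_n^{\rm L}>k^\star\}\le C\frac{(\log n)^{(d+1)k^\star/2+\nu}}{\sqrt n}.\tag{3}$$

The power of $\log n$ in [2] is $3(d+1)k^\star/2$, which is always larger.

Our conditions follow from those of [2], read as the proof there uses them. This involves three points.

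1. The positivity conditions in **M1** are implicit in the appeal to Theorem 1 and to the Laplace expansion. For $d=1$, the factor $\prod_{i<j}|\gamma_i-\gamma_j|$ is printed as a condition away from the diagonal, but it is used near the diagonal at the end of Appendix C of [2].
2. The first inequality of **M2** in [2] is used for all small radii, in Appendix D of [2]. For convex $\Gamma$, our **M2** also follows from **M4**.
3. Assumption **M5**(b) of [2] asks that the entries $(D^2g_{\gamma_j})_{rs}$, for $(r,s)$ in a set $\mathcal A$, be independent modulo densities and first derivatives. We take this to mean modulo those at *all* the atoms, as inequality (40) of [2] does. If only the atom $\gamma_j$ is counted, the theorem is false (Appendix C).

To deduce our **M5**(b), recall that **M5**(c) of [2] writes each entry outside $\mathcal A$ as $\lambda^0g_{\gamma_j}+\sum_l\lambda^l(\nabla g_{\gamma_j})_l$. Integration gives $\lambda^0=0$. Condition **M5**(d) of [2], applied to coordinate vectors, then forces $(r,r)\in\mathcal A$ for every $r$. So $\omega^TD^2g_{\gamma_j^\star}\omega\in E$ implies $\omega_r^2=0$ for every $r$.

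This also shows that Gaussian location-scale mixtures do not satisfy **M5** of [2], contrary to what is stated there. The conclusion of Corollary 1 of [2] is nevertheless correct, and Appendix B proves it.

## 3. Underestimation proofs

All our upper bounds on marginal likelihoods come from the following lemma. We say that functions $u_1,\dots,u_N$ *dominate* a set $T$ if every $\theta\in T$ satisfies $f_\theta\le u_j$ for some $j$.

**LEMMA 1.** *If $u_1,\dots,u_N$ dominate $\Theta_k\setminus A$, then for all $w>0$ and $s_1,\dots,s_N\in(0,1]$,*

$$P^{\star n}\{\mathbb B_n(k)\ge1/w\}\le w\,\pi_k(A)+\sum_{j=1}^Nw^{s_j}\big[P^\star(u_j/f^\star)^{s_j}\big]^n.$$

*Proof.* Put $X_0=w\int_AR_n\,d\pi_k$ and $X_j=w\prod_i(u_j/f^\star)(Z_i)$. On the event in question, $X_0+\sum_jX_j\ge1$. Since $x^s\ge\min(1,x)$, also $X_0+\sum_jX_j^{s_j}\ge1$. Take expectations, noting that $R_n(\theta)$ has mean 1. □

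We shall use twice the following consequence of monotone convergence. If $P^\star e^{\alpha Y}<\infty$ for some $\alpha>0$, then

$$(P^\star e^{sY}-1)/s\downarrow P^\star Y\qquad\text{as }s\downarrow0.\tag{4}$$

**LEMMA 2.** *Assume **A2**. A compact set $T\subset\Theta_k$ on which $H>a$ is dominated by finitely many functions $u_j$, each satisfying $P^\star(u_j/f^\star)^{s_j}\le e^{-s_ja}$ for some $s_j\in(0,1]$.*

*Proof.* Let $\theta\in T$. By **A2** and monotone convergence, $P^\star\log(u_{\theta,\eta}/f^\star)\downarrow-H(\theta)$ as $\eta\downarrow0$. Fix $\eta$ so that $u=u_{\theta,\eta}$ is integrable and $P^\star\log(u/f^\star)<-a$. By (4), $P^\star(u/f^\star)^s\le1-sa\le e^{-sa}$ for small $s$. Finitely many of the corresponding balls cover $T$. □

**LEMMA 3.** *Under the assumptions of Theorem 1, if $k\le k^\star$ and $b>H_k^\star$, then $P^{\star n}\{\mathbb B_n(k)\le e^{-nb}\}\le Ce^{-cn}$.*

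*Proof.* Let $Y(z)$ be the average of $\log(f^\star/f_\theta)(z)$ under $\pi_k$ conditioned on $S_k(\delta)$. For small $\delta$ we have $P^\star Y<b$, and $P^\star e^{\alpha Y}<\infty$ by **A1** and Jensen's inequality. By (4), $P^\star e^{sY}<e^{sb}$ for some $s>0$.

Jensen's inequality also gives $\mathbb B_n(k)\ge c\exp\{-\sum_iY(Z_i)\}$. By Markov's inequality, the probability is therefore at most $C(e^{-sb}P^\star e^{sY})^n$. □

*Proof of Theorem 1.* Let $k<k'\le k^\star$ satisfy $H_{k'}^\star<H_k^\star$, and choose $H_{k'}^\star<b<a<H_k^\star$. Lemmas 1 and 2, with $A=\varnothing$ and $T=\Theta_k$, give

$$P^{\star n}\{\mathbb B_n(k)\ge e^{-nb}\}\le\sum_je^{-ns_j(a-b)}.$$

Together with Lemma 3 for $k'$, this yields $P^{\star n}\{\mathbb B_n(k)\ge\mathbb B_n(k')\}\le Ce^{-cn}$. Take $k'=k^\star$ for $\widehat k_n^{\rm G}$ and $k'=k+1$ for $\widehat k_n^{\rm L}$, and sum over $k<k^\star$. □

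## 4. Overestimation proofs

Fix $k>k^\star$. We need a quantitative form of Lemma 2 near $P^\star$.

**LEMMA 4.** *Under **A1**, there are $x_0\in(0,1)$ and $c_0>0$ with the following property. Suppose that $x\le x_0$, that $x<H(\theta)\le2x$, and that $f_\theta$ lies in an $(x/4)$-bracket $[l,u]$. Then, for some $s\in(0,1]$,*

$$P^\star(u/f^\star)^s\le\exp\{-c_0x/|\log x|\}.$$

*Proof.* Let $Y=\log(u/f^\star)$, $\varphi(y)=e^y-1-y$ and $y_-=\max(-y,0)$. The bracket conditions give $-2x\le P^\star Y\le-3x/4$ and $P^\star e^Y\le1+x/4$. Hence $P^\star\varphi(Y)\le3x$.

For $s\in(0,1]$ and $L>0$,

$$s^{-2}\varphi(sy)\le(1+y_-)\varphi(y)\le(1+L)\varphi(y)+y_-^2\mathbb 1\{y_->L\}.$$

For $y\ge0$, this follows from the power series of $\varphi$. For $y<0$, it follows from $\varphi(sy)\le s^2y^2/2$ and $y^2/(2+|y|)\le\varphi(y)\le|y|$.

Since $u\ge f_\theta$, assumption **A1** bounds $P^\star e^{\alpha Y_-}$ when $x_0$ is small. With $L=2|\log x|/\alpha$, we get $P^\star Y_-^2\mathbb 1\{Y_->L\}\le Ce^{-\alpha L/2}=Cx$. Consequently,

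$$P^\star e^{sY}=1+sP^\star Y+P^\star\varphi(sY)\le1-\tfrac34sx+Cs^2x|\log x|.$$

Take $s=1/(4C|\log x|)$. □

*Proof of Theorems 2 and 3.* Decrease $x_0$ so that $x_0\le\delta_0$ and $K/|\log x_0|\le c_0/2$. We apply Lemma 1 with $w=w_n$ and $A=\{H\le\delta_n\}\cup\mathcal F_n^c$, for large $n$. Note that $w_n^s\le w_n$.

The set $\{H\ge x_0\}$ is dominated as in Lemma 2, with $a=x_0/2$, and contributes at most $Cw_ne^{-cn}$. The rest of $A^c$ lies in at most $n$ of the shells in (1), those with $x=j\delta_n<x_0$. Dominate each shell by the upper ends of a minimal family of brackets. By (1) and Lemma 4, it contributes at most

$$w_n\exp\{-c_0nx/(2|\log x|)\}\le w_ne^{-c\log^2n}.$$

Therefore

$$P^{\star n}\{\mathbb B_n(k)\ge1/w_n\}\le Cw_n\big(\delta_n^{D_1(k)/2}+n^{-D_1(k)/2}+e^{-cn}+ne^{-c\log^2n}\big)\le Cr_n(k).$$

Outside the event in **O3**, overestimation forces $\mathbb B_n(k)\ge1/w_n$. This holds with $k=k^\star+1$ for $\widehat k_n^{\rm L}$, and with some $k\in(k^\star,k_{\max}]$ for $\widehat k_n^{\rm G}$. A union bound proves both theorems for large $n$, and enlarging $C$ covers all $n\ge2$. □

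## 5. Mixtures proofs

Assumption **M2** gives, uniformly over each $\Theta_k$ and for small $\eta$,

$$\mu\sup_{|\theta'-\theta|\le\eta}|f_{\theta'}-f_\theta|\le C\eta.\tag{5}$$

*Proof of (2).* Choose $\alpha\le1$ for which **M3** holds for all pairs of true atoms. Subadditivity of $x^\alpha$ and convexity of $x^{-\alpha}$ give

$$(f^\star/f_\theta)^\alpha\le\sum_{i,j}p_i(g_{\gamma_j^\star}/g_{\gamma_i})^\alpha.$$

So $P^\star(f^\star/f_\theta)^\alpha$ is bounded over all $\theta$, which proves **A1**. As $P^\star(f_\theta/f^\star)=1$, the functions $\log(f^\star/f_\theta)$ are uniformly integrable. Thus $H$ is continuous, and (5) completes **A2**.

It remains to check that $H_k^\star$ decreases strictly until $k^\star$. Suppose $H_{k+1}^\star=H_k^\star$, and let the $k$-component density $f$ attain this value. Then $t^{-1}P^\star\log(1-t+tg_\gamma/f)\le0$ for all $\gamma$ and $t\in(0,1/2]$. Since $t^{-1}\log(1-t)\ge-2$, Fatou's lemma gives $P^\star(g_\gamma/f)\le1$. Averaging over the true mixing measure gives $P^\star(f^\star/f)\le1$, so $H_k^\star\le0$ by Jensen's inequality. Hence $k\ge k^\star$, and Theorem 1 applies. □

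From now on, $k=k^\star$ and $D=(d+1)k-1$ is the dimension of $\Theta_k$. The bound (3) rests on two propositions.

**PROPOSITION 1.** *For some $c>0$, $P^{\star n}\{\mathbb B_n(k)<cn^{-D/2}\}\le C/n$.*

*Proof.* Let $U\subset\Theta_k$ be a small ball centered at $\theta^\star$, and put

$$W(z)=\max_j\sup_{\theta\in U}\big|D_\theta^2\log(p_jg_{\gamma_j}(z))\big|,$$

using the operator norm. By **M4**, $P^\star W^2<\infty$. Each function $\theta\mapsto p_jg_{\gamma_j}(z)e^{W(z)|\theta-\theta^\star|^2/2}$ is log-convex on $U$. Sums and products of log-convex functions are log-convex, so

$$F(\theta)=R_n(\theta)\exp\Big\{\tfrac12|\theta-\theta^\star|^2\sum_iW(Z_i)\Big\}$$

is log-convex, and in particular convex. Its average over the ball $U_n$ with center $\theta^\star$ and radius $n^{-1/2}$ is therefore at least $F(\theta^\star)=1$, once $U_n\subset U$.

By Chebyshev's inequality, $\sum_iW(Z_i)\le n(P^\star W+1)$ outside an event of probability at most $C/n$. Then $R_n\ge cF$ on $U_n$, and **M1** gives $\mathbb B_n(k)\ge c\operatorname{vol}(U_n)$. □

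**PROPOSITION 2.** *For $0<\varepsilon\le1/2$,*

$$\pi_{k+1}\{\|f_\theta-f^\star\|\le\varepsilon\}\le C\varepsilon^{D+1}|\log\varepsilon|^\nu.$$

*Proof.* By compactness and (5), it suffices to prove the bound in a neighborhood of each $\theta^0\in\Theta_{k+1}$ with $f_{\theta^0}=f^\star$. By **M5**(a), such a point has the true mixing measure. Relabeling preserves volume and the upper bounds in **M1**. We may thus assume that $\gamma_j^0=\gamma_j^\star$ for $j\le k$, and that $\gamma_{k+1}^0$ either is not a true atom or equals $\gamma_k^\star$.

In both cases we shall write, in $L^1(\mu)$ and as $\theta\to\theta^0$,

$$f_\theta=f_\vartheta+\tau\,(v+o(1)),\tag{6}$$

where $\vartheta\in\Theta_k$ tends to $\theta^\star$, $\tau\ge0$, and $v$ stays in a compact set $V$ disjoint from $E$. Such an expansion implies that, near $\theta^0$,

$$\|f_\theta-f^\star\|\ge c\,(|\vartheta-\theta^\star|+\tau).\tag{7}$$

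Indeed, by **M4**, $f_\vartheta-f^\star=\Lambda(\vartheta-\theta^\star)+o(|\vartheta-\theta^\star|)$ for a linear map $\Lambda:\mathbb R^D\to E$, which is injective by **M5**(a). The continuous function $\|\Lambda h+\tau v\|$ has no zero on the compact set $\{|h|+\tau=1,\ \tau\ge0,\ v\in V\}$. Homogeneity now gives (7).

*Case 1: $\gamma_{k+1}^0$ is not a true atom.* Then $p_{k+1}^0=0$. Obtain $\vartheta$ by transferring the weight $\tau=p_{k+1}$ to the atom $\gamma_k$. Since $f_\theta=f_\vartheta+\tau(g_{\gamma_{k+1}}-g_{\gamma_k})$, expansion (6) holds with $v=g_{\gamma_{k+1}^0}-g_{\gamma_k^\star}$, which is outside $E$ by **M5**(a). By (7), the $D+1$ coordinates $(\vartheta,\tau)$ are confined to intervals of length $C\varepsilon$. The prior mass is $O(\varepsilon^{D+1})$.

*Case 2: $\gamma_{k+1}^0=\gamma_k^\star$.* Put

$$\bar p=p_k+p_{k+1},\qquad t=p_{k+1}/\bar p,\qquad \bar\gamma=(1-t)\gamma_k+t\gamma_{k+1},\qquad \zeta=\gamma_{k+1}-\gamma_k.$$

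Obtain $\vartheta$ by replacing the last two atoms with $\bar\gamma$, given weight $\bar p$. Then $d\theta=\bar p\,d\vartheta\,dt\,d\zeta$ and $\bar p\to p_k^\star>0$. By **M4**, $\gamma\mapsto D^2g_\gamma$ is continuous in $L^1(\mu)$. In Taylor's formula at $\bar\gamma$ the linear terms cancel, leaving

$$(1-t)g_{\bar\gamma-t\zeta}+tg_{\bar\gamma+(1-t)\zeta}-g_{\bar\gamma}=\tfrac12t(1-t)\big(\zeta^TD^2g_{\gamma_k^\star}\zeta+o(|\zeta|^2)\big)$$

uniformly in $t$. This is (6) with $\tau=\frac12\bar p\,t(1-t)|\zeta|^2$ and $V=\{\omega^TD^2g_{\gamma_k^\star}\omega:|\omega|=1\}$, which avoids $E$ by **M5**(b).

By (7), $|\vartheta-\theta^\star|\le C\varepsilon$ and $t(1-t)|\zeta|^2\le C\varepsilon$. The prior density is bounded, and is $O(|\zeta|)$ when $d=1$. Integrating in $\vartheta$ and in the bounded variable $\zeta$ bounds the prior mass by

$$C\varepsilon^D\int_0^1\min\Big(1,\frac{\varepsilon}{t(1-t)}\Big)^{\max(d,2)/2}dt\le C\varepsilon^{D+1}|\log\varepsilon|^\nu.\qquad\square$$

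The reverse of (7) also holds, with another constant. So for $d=2$ and a prior density bounded below, the logarithm cannot be dropped, although it is absent from (31) of [2]. The same logarithm occurs for multinomial mixtures [13].

*Proof of (3).* Let $\varepsilon_n=M\sqrt{\log n/n}$ and $A=\{\theta\in\Theta_{k+1}:\|f_\theta-f^\star\|\le\varepsilon_n\}$. A grid splits $A^c$ into at most $n^C$ nonempty cells of diameter less than $n^{-2}$, where $C$ does not depend on $M$. Choose a point $\theta$ in each cell, and dominate the cell by $u=u_{\theta,n^{-2}}$. The Cauchy–Schwarz inequality, (5) and the standard bound $\mu\sqrt{ff'}\le1-\|f-f'\|^2/8$ for densities give

$$P^\star(u/f^\star)^{1/2}\le\mu\sqrt{f^\star f_\theta}+\sqrt{\mu(u-f_\theta)}\le1-\varepsilon_n^2/8+C/n.$$

Let $1/w=cn^{-D/2}$ be the threshold of Proposition 1. Lemma 1, with all $s_j=1/2$, and Proposition 2 yield

$$\begin{aligned}P^{\star n}\{\widehat k_n^{\rm L}>k\}&\le P^{\star n}\{\mathbb B_n(k)<1/w\}+P^{\star n}\{\mathbb B_n(k+1)\ge1/w\}\\&\le C/n+Cn^{D/2}\varepsilon_n^{D+1}(\log n)^\nu+Cn^{C-M^2/8}.\end{aligned}$$

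For large $M$, the middle term dominates, and it has the order stated in (3). This completes the proof of Theorem 4. □

## APPENDIX A: ATOMS ON THE BOUNDARY

Let $\Gamma$ be convex with nonempty interior, and allow true atoms on its boundary. We show that Theorem 4 holds with an extra factor $(\log n)^{D/2}$ in (3). The resulting power is still smaller than that of [2].

Only Proposition 1 is affected, because $U$ is now the intersection of a ball with $\Theta_k$. Let $\xi$ be the gradient of $\log f_\theta$ at $\theta^\star$. The convex function $\log F$ lies above its tangent plane, so on $U$,

$$\log R_n(\theta)\ge(\theta-\theta^\star)^T\sum_i\xi(Z_i)-\tfrac12|\theta-\theta^\star|^2\sum_iW(Z_i).\tag{8}$$

By **M4**, $P^\star\xi=0$. We claim that $P^\star|\xi|^3<\infty$. The coordinates of $\xi$ belonging to weights are bounded. Those belonging to $\gamma=\gamma_j^\star$ equal $(p_j^\star g_\gamma/f^\star)\nabla\log g_\gamma$, where the first factor is at most 1. It thus suffices to show that $P_\gamma|\nabla\log g_\gamma|^3<\infty$.

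The short vectors $\omega$ with $\gamma+\omega\in\Gamma$ span $\mathbb R^d$. For such $\omega$ and $t\in(0,1]$, Taylor's formula gives

$$|\omega^T\nabla\log g_\gamma|\le t^{-1}|\log(g_{\gamma+t\omega}/g_\gamma)|+tW.$$

Under $P_\gamma$, the logarithm has exponential tails uniformly in $t$, by **M3** and because $g_{\gamma+t\omega}$ is a density. Taking $t=x^{-3/4}$ for $x\ge1$, we obtain

$$P_\gamma\{|\omega^T\nabla\log g_\gamma|>2x\}\le Ce^{-cx^{1/4}}+P_\gamma\{W>x^{7/4}\}=O(x^{-7/2}).$$

This proves the claim.

The Berry–Esseen and Chebyshev inequalities now give $|\sum_i\xi(Z_i)|\le C\sqrt{n\log n}$ and $\sum_iW(Z_i)\le Cn$ outside an event of probability $O(n^{-1/2})$. By (8), $R_n\ge c$ on the points of $U$ within $(n\log n)^{-1/2}$ of $\theta^\star$. By convexity, these points have volume at least $c(n\log n)^{-D/2}$. The proof of (3) then applies with $w=C(n\log n)^{D/2}$. □

## APPENDIX B: GAUSSIAN LOCATION-SCALE MIXTURES

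Let $\gamma$ consist of the mean and variance of a normal density, ranging over a compact rectangle in $\mathbb R\times(0,\infty)$. Assume **M1**. We show that Theorem 4 and Appendix A hold with $\nu=2$. The power of $\log n$ is then at most $3k+3/2\le9k/2$, which gives Corollary 1 of [2].

The parameter derivatives of $g_\gamma$ have integrable envelopes, while $\log g_\gamma$ and its parameter derivatives are $O(1+z^2)$. This gives **M2**–**M4**. A relation $\sum_jQ_jg_{\gamma_j}=0$, with polynomials $Q_j$ and distinct $\gamma_j$, forces every $Q_j$ to vanish, by comparison of growth as $z\to+\infty$. Hence **M5**(a) holds, and the third and fourth $z$-derivatives of $g_{\gamma_k^\star}$ are independent modulo $E$.

Only Case 2 of Proposition 2 must be changed. As in [4, 6], let $\bar\gamma$ now consist of the mean and variance of $(1-t)g_{\gamma_k}+tg_{\gamma_{k+1}}$. With $\zeta=(a,b)$ and $q=t(1-t)$, this means $\bar\gamma=\gamma_k+(ta,\,tb+qa^2)$. The Jacobian is unchanged. The point $\bar\gamma$ may leave $\Gamma$, which is harmless because the Gaussian family extends smoothly.

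The ratio of the moment generating functions of the pair and of $g=g_{\bar\gamma}$ is

$$(1-t+te^\lambda)\,e^{-t\lambda-qa^2x^2/2},\qquad\lambda=ax+bx^2/2.$$

Expanding it identifies the coefficients in the $L^1$ Taylor expansion

$$(1-t)g_{\gamma_k}+tg_{\gamma_{k+1}}-g=q\big(-\kappa_3g'''/6+\kappa_4g''''/24+O(\rho^5)\big),$$

where $\rho=|a|+|b|^{1/2}$ and

$$\kappa_3=a\big(3b+(1-2t)a^2\big),\qquad\kappa_4=3b^2+6(1-2t)a^2b+(1-6q)a^4.$$

The remainder carries the factor $q$ because the left side is smooth in $(\bar\gamma,t,a,b)$ and vanishes at $t=0$ and $t=1$.

If $\kappa_3=0$, then either $a=0$ and $\kappa_4=3b^2$, or $a\ne0$ and $\kappa_4=-\frac23(1-q)a^4$. So $\kappa_3$ and $\kappa_4$ vanish together only at $a=b=0$. Scaling and compactness give $|\kappa_3|+|\kappa_4|\ge c\rho^4$ for $\rho\le1$.

Thus (6) holds with $\tau=\bar pq(|\kappa_3|+|\kappa_4|)$, and (7) gives $|\vartheta-\theta^\star|+q|\kappa_3|\le C\varepsilon$. Integrating first in $\vartheta$ and $b$ bounds the prior mass by

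$$C\varepsilon^D\int_0^1\!\!\int_{-1}^1\min\Big(1,\frac{\varepsilon}{t(1-t)|a|}\Big)\,da\,dt\le C\varepsilon^{D+1}\log^2\varepsilon.\qquad\square$$

## APPENDIX C: INDEPENDENCE AT ONE ATOM IS NOT ENOUGH

We show that the overestimation error can be at least $cn^{-1/4}$ if **M5**(b) of [2] is imposed on one atom at a time.

*The model.* Let $\mu$ be Lebesgue measure on $[0,1]$, $e_m(z)=\sqrt2\cos(\pi mz)$ and $\Gamma=[-1,2]$. Set

$$g_\gamma=1+\kappa\Big[(\gamma-\tfrac12)e_1+(\gamma^2-\tfrac12)e_2+\gamma^{12}(\gamma-1)e_3+\gamma^{12}(\gamma-1)^2\sum_{m\ge0}\frac{\gamma^m}{m!}e_{m+4}\Big],$$

with $\kappa>0$ so small that $g_\gamma\ge1/2$. This smooth bounded family satisfies **M2**–**M4** of [2]. Take $f^\star=(g_0+g_1)/2=1$, and any bounded prior densities that are at least $c\prod_{i<j}|\gamma_i-\gamma_j|$, with $\pi(3)>0$.

A linear relation among values and derivatives of $g_\gamma$ is a finitely supported distribution in $\gamma$ that annihilates $1,\gamma,\gamma^2$ and all polynomial multiples of $\gamma^{12}(\gamma-1)$. The latter condition leaves only the value at 1 and derivatives at 0. The former then excludes any nonzero relation of order at most one, and any of order at most two at a single point. So the one-atom version of **M5** holds, and $k^\star=2$. Our **M5**(b) fails, since $D^2g_0=2(g_1-g_0-\nabla g_0)$.

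Let $x^2=\log n/(4n)$ with $x>0$, and let $Q$ be the law of an $n$-sample from $\psi=1+xe_4$. By the Cauchy–Schwarz inequality, every event $\Omega$ satisfies

$$P^{\star n}(\Omega)\ge Q(\Omega)^2(1+x^2)^{-n}\ge Q(\Omega)^2n^{-1/4}.\tag{9}$$

*Two components.* Let $A=\{\theta\in\Theta_2:\|f_\theta-1\|\le\varepsilon_n\}$, with $\varepsilon_n$ as in Section 5. Since $\Lambda$ is injective, points of $A$ are within $C\varepsilon_n$ of $\theta^\star$, up to labels. Hence $\pi_2(A)\le C\varepsilon_n^3$, and $\mu(e_4f_\theta)=O(\varepsilon_n^2)$ on $A$. The $Q$-mean of $R_n(\theta)$, which is $(1+x\mu(e_4f_\theta))^n$, is therefore bounded on $A$. With $Q$-probability tending to 1,

$$\int_AR_n\,d\pi_2\le n^{-3/2}\log^2n.\tag{10}$$

*Three components.* Split the atom 0 using the coordinates $(\vartheta,t,\zeta)$ of Case 2, with $t\in[1/3,2/3]$ and $\zeta>0$. The range of $\Lambda$ is spanned by $e_1,e_2,e_3$. By the implicit function theorem, these three coefficients of $f_\theta$ vanish at a point $\vartheta(t,\zeta)=\theta^\star+O(\zeta^2)$. The equation for $e_3$ places the remaining atom at $1+O(\zeta^{12})$. At this point, uniformly in $z$,

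$$f_\theta=1+a(t)\zeta^{12}e_4+O(\zeta^{13}),\qquad a(t)=\tfrac\kappa2\big[(1-t)t^{12}+t(1-t)^{12}\big].$$

Let $S$ be the set where $|a(t)\zeta^{12}-x|\le n^{-1/2}$ and $|\vartheta-\vartheta(t,\zeta)|\le n^{-1/2}$. Then $\pi_3(S)\ge cn^{-3/2-1/12}/\sqrt{\log n}$, and $\sup_z|f_\theta-\psi|\le Cn^{-1/2}$ on $S$. Under $Q$, the prior average of $\log R_n$ over $S$ thus has mean $\frac18\log n+O(1)$ and variance $O(\log n)$. By the Jensen and Chebyshev inequalities, with $Q$-probability tending to 1,

$$\mathbb B_n(3)\ge n^{-3/2+1/30}.\tag{11}$$

*Conclusion.* By (9), inequalities (10) and (11) hold together with $P^{\star n}$-probability at least $cn^{-1/4}$. For large $M$, the covering argument of Section 5 gives $\int_{A^c}R_n\,d\pi_2\le n^{-3/2}$ outside an event of $P^{\star n}$-probability $O(1/n)$. So $\mathbb B_n(3)>\mathbb B_n(2)$ with probability at least $cn^{-1/4}$. Finally, (2) still holds, since its proof does not use **M5**. Hence $P^{\star n}\{\widehat k_n^{\rm L}>2\}\ge cn^{-1/4}$ for large $n$. □
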